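\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\title[Singularities of thermal correlators]{Singularities of thermal two-point functions in conformal field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study thermal two-point functions of a unitary conformal field theory on $\R\times S^{d-1}$, for any $d\geq 2$ and any spin. Assuming that the Euclidean correlators exist at all temperatures, we show that they extend holomorphically in the light-cone coordinates to a product of cut planes. This proves the expected absence of bulk-cone singularities at finite $N$, and excludes singularities at all complex times off the cuts. For a scalar primary the real singular set is exactly the light cone. We also bound the rate at which other real singularities can form as $N\to\infty$.
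\end{abstract}

\maketitle

\section{Introduction}

A conformal field theory on the cylinder $M=\R\times S^{d-1}$ has a Hamiltonian $H$ with discrete spectrum. At inverse temperature $\beta$ the two-point function of a local operator is
$$
 \frac{1}{\Tr e^{-\beta H}}\Tr\big(e^{-\beta H}\phi(t,\theta)\phi(0,0)\big),
$$
where $\theta$ is the angle between the two points on the sphere. It is holomorphic for $-\beta<\Im t<0$. In the vacuum its boundary value is fixed by symmetry and is singular on the light cone $\cos t=\cos\theta$. At positive temperature it depends on the dynamics.

In holographic theories at infinite $N$ and infinite coupling two further families of singularities appear. Null geodesics that pass around the dual black hole produce \emph{bulk-cone singularities} at real timelike separation (\cite{HLR,DO,DIKLZ}). Geodesics that reflect off the black hole singularity produce \emph{bouncing singularities} at complex times beyond the strip (\cite{FHKS,CLPV,ACCM,DIK}). Dodelson and Ooguri \cite{DO} suggested that the former occur only at infinite coupling, and they are expected to become smooth bumps at finite $N$ (\cite{DIKLZ,Batra}). This raises the question of which singularities an exact conformal field theory can have.

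We answer this question under the assumption that the Euclidean thermal correlators are finite at every temperature. No stress tensor, energy bound or expansion in $1/N$ is needed. Informally, the results are the following.

\medskip
{\bf Cut plane theorem} (Theorem \ref{cutplane}): The thermal two-point function is holomorphic in the variables $t\pm\theta$, each ranging over the complex plane cut along the half-lines $\Re u\in2\pi\Z$, $\Im u\notin(-\beta,0)$.

\medskip
{\bf Light cone theorem} (Theorems \ref{offcone} and \ref{oncone}): In every state with an exponential moment of the energy, two-point functions are real analytic off the light cone. In a Gibbs state, the two-point function of a nontrivial scalar primary is singular at every point of the light cone, at all times.

\medskip
{\bf Resolution bound} (Theorem \ref{resolution}): If the thermal energy is of order $N^2$, then off the light cone, and within a distance $1/N$ of real time, the two-point function of primaries is bounded in terms of Euclidean correlators at separation $1/N$.

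\medskip
The main idea is that a Gibbs state, although not conformally invariant, can be transported by complex translations. Positivity of the energy makes the correlator holomorphic whenever the two points are radially ordered, and a complex translation produces such an ordering for any pair of points off the cuts.

Several ingredients are familiar. Continuation by complex symmetries goes back to the theory of Jost points (\cite{Jost}). The freedom to move the center of radial quantization gives the cut plane for vacuum four-point functions (\cite{PRER}), and hence for two-point functions in a single energy eigenstate. Moving a generator around a thermal trace is a standard device (\cite{Zhu,GMNW}).

As for the problem itself, free theories and two-dimensional rational theories were examined in \cite{DO}. The singularities of vacuum four-point functions in $d=2$ were determined in \cite{MSZ} using the Virasoro algebra. Komargodski \cite{Kom} used the thermal operator product expansion at zero spatial separation, which converges out to distance $\beta$, to argue that the first bouncing singularity does not survive at finite $N$. On the sphere, Theorem \ref{cutplane} reaches all spatial separations and arbitrarily large real and imaginary times. Quantum gravitational effects on the bulk cone are the subject of \cite{Batra,ADK}; we have not compared our real-time statements with \cite{ADK} in detail. Our results do not cover infinite spatial volume, or $N=\infty$ at finite coupling, where the Gibbs state need not be given by a trace.

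Section \ref{secfields} sets up the framework and Section \ref{secward} derives a Ward identity. The three results above are proved in Sections \ref{seccut}, \ref{seccone} and \ref{secN}. The appendix contains the operator estimates.

\section{Conformal fields on the cylinder}\label{secfields}

\subsection{Positive energy representations}

Let $H\geq0$ be a self-adjoint operator on a Hilbert space $\HH$ with $Z(\beta)=\Tr e^{-\beta H}<\infty$ for all $\beta>0$. Let $D$ be the span of its eigenvectors. We work in radial quantization. Thus the conformal algebra acts on $D$ with $H$ as the generator of dilations, the rotations integrate to a unitary representation $U$ of $\mathrm{Spin}(d)$, and the translations $P_\mu$ have adjoints $K_\mu$.

Let $J$ generate the rotations $R_\theta$ of the $(1,2)$-plane, and put
$$
 L^\pm=\tfrac12(H\pm J),\qquad P^\pm=\tfrac12(P_1\mp iP_2),\qquad K^\pm=(P^\pm)^*.
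$$
The two triples commute with each other, and each satisfies
\begin{equation}\label{sl2}
 [L,P]=P,\qquad [K,P]=2L.
\end{equation}
Here and below we omit the sign in formulas that hold for each sign separately.

For $s\in\R$ let $\HH^s$ be the completion of $D$ in the norm $\|e^{sH}\psi\|$. We call an operator \emph{smoothing} if it is bounded from $\HH^{-\epsilon}$ to $\HH^{\epsilon}$ for some $\epsilon>0$. The following is proved in Appendix \ref{app}, with $e^{bP}$ defined by its power series.

\begin{lemma}\label{bounds}
Let $s'<s$.
\begin{enumerate}
\item We have $L\geq0$, and hence $|J|\leq H$. The operators $L,P,K$ are bounded from $\HH^s$ to $\HH^{s'}$.
\item If $|b^\pm|+|e^{\omega^\pm}|<1$, then $\prod_\pm e^{b^\pm P^\pm}e^{\omega^\pm L^\pm}$ is smoothing. Locally in $(b^\pm,\omega^\pm)$, it is a holomorphic family of bounded operators $\HH^{-\epsilon}\to\HH^\epsilon$ for a fixed $\epsilon>0$.
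\item For small $b^\pm$, $e^{b^+P^++b^-P^-}$ is a holomorphic family of bounded operators $\HH^s\to\HH^{s'}$.
\end{enumerate}
\end{lemma}

\subsection{Local operators}

\begin{definition}
A \emph{local operator} of dimension $\Delta$ is a finite multiplet of sesquilinear forms $\phi(x)$ on $D$, depending smoothly on $x\in\R^d\setminus\{0\}$, which is covariant under rotations and satisfies
$$
 [P_\mu,\phi(x)]=\partial_\mu\phi(x),\qquad r^H\phi(x)r^{-H}=r^\Delta\phi(rx)\quad(r>0).
$$
On the cylinder we set $\phi(t,n)=e^{itH}\phi(n)e^{-itH}$ for $n\in S^{d-1}$.
\end{definition}

We choose components of definite spin $s$, so that $e^{i\theta J}\phi(x)e^{-i\theta J}=e^{is\theta}\phi(R_\theta x)$, and put $h^\pm=\frac12(\Delta\pm s)$. A component written without an argument is evaluated at $x=e_1$. In the coordinates $z^\pm=x^1\pm ix^2$ of the plane, $P$ acts as $\partial_z$ and $L$ acts as $z\partial_z+h$. At $e_1$ we have $z^\pm=1$, and therefore
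\begin{equation}\label{stab}
 [L-P,\phi]=h\phi.
\end{equation}
For a primary operator (quasi-primary if $d=2$) one has in addition
\begin{equation}\label{stab2}
 [L-K,\phi]=-h\phi.
\end{equation}
In that case the state--operator correspondence gives $\phi\Omega=e^{P_1}\psi$. Here $\Omega$ is the vacuum, and $\psi\neq0$ satisfies $K^\pm\psi=0$ and $L^\pm\psi=h^\pm\psi$. Primaries are needed only in Theorems \ref{oncone} and \ref{resolution}.

\subsection{Thermal two-point functions}

The Euclidean correlator of a component $\phi$ with its adjoint is the sum of non-negative terms
$$
 G_\phi(\beta,\tau)=Z(\beta)^{-1}\big\|e^{-\tau H/2}\phi\, e^{-(\beta-\tau)H/2}\big\|_2^2,\qquad 0<\tau<\beta,
$$
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The following is in force throughout.

\begin{assumption}\label{assume}
For each component under consideration, $G_\phi(\beta,\tau)<\infty$ whenever $0<\tau<\beta$.
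\end{assumption}

Equivalently, $\phi:\HH^\epsilon\to\HH^{-\epsilon}$ is Hilbert--Schmidt for all $\epsilon>0$. If $A$ and $B$ are smoothing, $\Tr(A\phi_1B\phi_2)$ is therefore well defined and cyclic. By Lemma \ref{bounds}(1) this remains true when generators are inserted between the factors.

Any two points of the sphere can be rotated into the $(1,2)$-plane. With $u^\pm=t\pm\theta$ and $u\cdot L=u^+L^++u^-L^-=tH+\theta J$, it is thus enough to consider
$$
 W(u^+,u^-)=Z(\beta)^{-1}\Tr\big(e^{-\beta H+iu\cdot L}\,\phi_1\,e^{-iu\cdot L}\,\phi_2\big).
$$
Up to the factor $e^{is_1\theta}$ this is the Gibbs expectation of $\phi_1(t,R_\theta e_1)\phi_2(0,e_1)$. It is holomorphic on $\Pi\times\Pi$, where $\Pi=\{-\beta<\Im u<0\}$. The light cone is the set of real points with $u^+\in2\pi\Z$ or $u^-\in2\pi\Z$.

\subsection{The free field as an example}\label{free}

For the free scalar field in $d\geq3$, with $\Delta=\frac{d-2}2$, the function $W$ is a sum of images proportional to
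$$
 \sum_{k\in\Z}\big(\cos(t-ik\beta)-\cos\theta\big)^{-\Delta}.
$$
Its singularities lie at $u^\pm\in2\pi\Z+i\beta\Z$. We will see that in every theory the singularities are confined to the vertical half-lines through these points.

\section{A Ward identity}\label{secward}

Put $q=e^{-\beta}$ and $w=e^\omega$. Suppose that for both signs
\begin{equation}\label{domain}
 |w|<1,\qquad |b|+q/|w|<1.
\end{equation}
We define
$$
 F=\Tr(A\phi_1B\phi_2),\qquad A=\prod_\pm e^{b^\pm P^\pm}e^{-(\beta+\omega^\pm)L^\pm},\qquad B=\prod_\pm e^{\omega^\pm L^\pm}.
$$
By Lemma \ref{bounds}, $F$ is holomorphic in $(b^\pm,\omega^\pm)$. For $b=0$ and $\omega=-iu$ it equals $Z(\beta)W$.

\begin{proposition}\label{ward}
For each sign,
$$
 (1-w)\,\partial_\omega F+(1-q-b)\,\partial_bF=(wh_1+h_2)F.
$$
\end{proposition}

\begin{proof}
For a generator $X$, let $\langle X\rangle_1,\dots,\langle X\rangle_4$ be the traces obtained by replacing $A$ by $XA$, $A$ by $AX$, $B$ by $XB$, and $B$ by $BX$, respectively. By \eqref{stab} and cyclicity,
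\begin{equation}\label{two}
 \langle L-P\rangle_2-\langle L-P\rangle_3=h_1F,\qquad \langle L-P\rangle_4-\langle L-P\rangle_1=h_2F.
\end{equation}
From \eqref{sl2} we get
$$
 AP=(q/w)PA,\qquad AL=(L-bP)A,\qquad BP=wPB,\qquad BL=LB.
$$
Moreover $\partial_bF=\langle P\rangle_1$ and $\partial_\omega F=\langle L\rangle_3-\langle L\rangle_2$. Hence \eqref{two} becomes
$$
 -\partial_\omega F-(q/w)\partial_bF+\langle P\rangle_3=h_1F,\qquad
 \partial_\omega F+(1-b)\partial_bF-w\langle P\rangle_3=h_2F.
$$
Multiply the first equation by $w$ and add the second.
\end{proof}

\section{The cut plane theorem}\label{seccut}

Let $\CC$ be the cut plane
$$
 \CC=\Pi\cup\{u\in\C\mid \Re u\notin2\pi\Z\}=\{u\in\C\mid e^{-iu}\notin(0,q]\cup[1,\infty)\}.
$$

\begin{theorem}\label{cutplane}
For any components $\phi_1,\phi_2$ of local operators and any $\beta>0$, the function $W$ extends holomorphically to $\CC\times\CC$.
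\end{theorem}

\begin{proof}
We continue $W$ along the characteristics of Proposition \ref{ward}. They will be parametrized by a point $a$, which plays the role of the center of radial quantization.

{\sl Step 1.} Write $z=e^{-iu}$, and let $\mathcal U\subset\C^2$ be the open set of pairs $(u,a)$ with
\begin{equation}\label{linear}
 q(1-2\Re a)<|z|^2-2\Re(z\bar a)<1-2\Re a.
\end{equation}
For fixed $u$ these inequalities are linear in $a$, so the fibers of $\mathcal U$ are convex.

The fiber is non-empty for every $u\in\CC$. If $z\notin\R$, this holds because $\Re a$ and $\Re(z\bar a)$ can be prescribed independently. If $z$ is real, put $k=1-2\Re a$. Then \eqref{linear} reads $qk<z(k+z-1)<k$. For $q<z<1$ this holds for large $k$. For $z<0$ it holds for $k$ slightly larger than $-z$.

{\sl Step 2.} Adding $|a|^2$ to \eqref{linear} gives
\begin{equation}\label{quadratic}
 (1-q)|a|^2+q|1-a|^2<|z-a|^2<|1-a|^2.
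\end{equation}
It follows that $|a|<|1-a|$, and then that $|a|<|z-a|$. Thus $1-a$ and $1-a/z$ have positive real part, and we use the principal branch for their logarithms and powers. Define holomorphic functions on $\mathcal U$ by
\begin{equation}\label{param}
 \omega=-iu+\Log(1-a/z)-\Log(1-a),\qquad b=-\frac{(1-q)a}{z-a}.
\end{equation}
Then $w=(z-a)/(1-a)$, so $|w|<1$. By \eqref{quadratic} and concavity of the square root,
$$
 |b|+\frac q{|w|}=\frac{(1-q)|a|+q|1-a|}{|z-a|}<1.
$$
So \eqref{domain} holds. Using one copy of $\mathcal U$ for each sign, we obtain a holomorphic function on $\mathcal U\times\mathcal U$,
\begin{equation}\label{formula}
 f=F\cdot\prod_\pm(1-a^\pm)^{-h_1^\pm}(1-a^\pm/z^\pm)^{-h_2^\pm}.
\end{equation}

{\sl Step 3.} Differentiating \eqref{param} gives
$$
 \partial_a\omega=-\frac{1-w}{z-a},\qquad \partial_ab=-\frac{1-q-b}{z-a}.
$$
By Proposition \ref{ward},
$$
 \partial_aF=-\frac{wh_1+h_2}{z-a}F=-\Big(\frac{h_1}{1-a}+\frac{h_2}{z-a}\Big)F.
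$$
Hence $\partial_af=0$ for both signs. Since the fibers are connected, $f$ depends only on $(u^+,u^-)$. By Step 1 it defines a holomorphic function on $\CC\times\CC$. If $-\beta/2<\Im u^\pm<0$ we may take $a^\pm=0$, and then $f=Z(\beta)W$. By the identity theorem this equality holds on all of $\Pi\times\Pi$.
\end{proof}

The example in Section \ref{free} shows that the cuts cannot be removed. The theorem applies to both orderings of the operators. Hence the retarded function at fixed real $\theta$ continues from any interval between consecutive light-cone times to the whole vertical strip over that interval.

Bouncing singularities are often studied at fixed angular momentum. For scalar operators, let
$$
 W_\ell(t)=\int_0^\pi W(t+\theta,t-\theta)\,Y_\ell(\cos\theta)\sin^{d-2}\theta\,d\theta,\qquad t\in\Pi,
$$
where $Y_\ell$ is the zonal polynomial of degree $\ell$.

\begin{corollary}\label{waves}
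The function $W_\ell$ extends holomorphically to $\Pi\cup\{t\in\C\mid\Re t\notin\pi\Z\}$.
\end{corollary}

\begin{proof}
Let $\Re t\notin\pi\Z$. In the strip $0\leq\Re\theta\leq\pi$, the condition $t\pm\theta\in\CC$ removes two half-lines. They lie on a single interior vertical line and leave a gap of length $\beta$. The remaining set is simply connected and contains $0$ and $\pi$, so the integral over a path from $0$ to $\pi$ in it does not depend on the path. The same path can be used for nearby $t$, which proves holomorphy. For $t\in\Pi$ the real segment is such a path.
\end{proof}

For a large black hole in $\mathrm{AdS}_5$ the bouncing singularities lie near $t=(\pm1+i)k\beta/2$, $k=1,2,\dots$ (see \cite{DIK}). Corollary \ref{waves} excludes each of them at finite $N$, unless its real part happens to lie in $\pi\Z$.

\section{The light cone theorem}\label{seccone}

\subsection{Analyticity off the light cone}

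We now let both points vary on $M$ and allow states that are neither stationary nor rotation invariant. Let $\rho$ be a density matrix with $\Tr(\rho\,e^{2\delta H})<\infty$ for some $\delta>0$. Then $\rho$ is bounded from $\HH^{-\delta}$ to $\HH^\delta$. Examples are Gibbs states, states of bounded energy, and rotating ensembles $e^{-\beta(H-\mu J)}$ with $|\mu|<1$, suitably normalized.

By rotation covariance, the matrix elements of $\phi(t,n)$ are polynomials in $n$. They therefore extend to points $p=(t,n)$ with $t\in\C$, $n\in\C^d$ and $n\cdot n=1$. We can use $x=e^{it}n$ as local holomorphic coordinates. Then $\phi(x)=e^{-i\Delta t}\phi(t,n)$ still satisfies $[P_\mu,\phi(x)]=\partial_\mu\phi(x)$.

Every such $n$ has the form $RR_{iy}e_1$ with $R$ a real rotation and $y\in\R$. Put $r(n)=|y|=\operatorname{arsinh}|\Im n|$. Each component of $\phi(p)$ is a linear combination, with locally bounded coefficients, of the forms
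$$
 U(R)\,e^{itH-yJ}\,\phi\,e^{-itH+yJ}\,U(R)^{-1},
$$
where $\phi$ runs through the components at $e_1$. Since $|J|\leq H$, it follows that $\phi(p)$ is a holomorphic family of Hilbert--Schmidt operators $\HH^s\to\HH^{s'}$ wherever $s>\Im t+r(n)$ and $s'<\Im t-r(n)$. Consequently
$$
 W_\rho(p_1,p_2)=\Tr\big(\rho\,\phi_1(p_1)\phi_2(p_2)\big)
$$
is holomorphic at all points sufficiently close to $M\times M$ in the tube
$$
 \mathcal T=\{\Im t_1+r(n_1)<\Im t_2-r(n_2)\}.
$$
The real-time correlator is its boundary value as $\Im t_1\nearrow0$, with the other variables real.

\begin{theorem}\label{offcone}
The function $W_\rho$ extends holomorphically to a neighborhood of every real pair with $\cos(t_1-t_2)\neq n_1\cdot n_2$. In particular, the real-time correlator is real analytic off the light cone.
\end{theorem}

\begin{proof}
After a rotation, which preserves the hypothesis on $\rho$, the two points lie in the $(1,2)$-plane, at angles $\theta_j$. Denote their coordinates by $x_j^0$. The corresponding numbers $z_j^\pm=e^{i(t_j\pm\theta_j)}$ lie on the unit circle, and the hypothesis says that $z_1^\pm\neq z_2^\pm$. For complex points of this plane, $\mathcal T$ is given by $\min_\pm|z_1^\pm|>\max_\pm|z_2^\pm|$.

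Put $c=x_2^0-x_1^0$. Then $c\cdot P=c^+P^++c^-P^-$, where $c^\pm=z_2^\pm-z_1^\pm$. For small $s\geq0$, and $x_j$ near $x_j^0$, consider
$$
 f_s(x_1,x_2)=\Tr\big(e^{-sc\cdot P}\rho\,e^{sc\cdot P}\,\phi_1(x_1-sc)\,\phi_2(x_2-sc)\big).
$$
By Lemma \ref{bounds}(3), $e^{-sc\cdot P}\rho\,e^{sc\cdot P}$ is bounded from $\HH^{-\delta/2}$ to $\HH^{\delta/2}$. So $f_s$ is holomorphic wherever $(x_1-sc,x_2-sc)\in\mathcal T$. On this set $\partial_sf_s=0$, by cyclicity and translation covariance.

Fix a small $s_0>0$. Strict convexity of the disc gives
$$
 |z_1+s_0(z_1-z_2)|>1>|z_2+s_0(z_1-z_2)|.
$$
Hence $f_{s_0}$ is holomorphic in a full neighborhood of $(x_1^0,x_2^0)$.

Now let $\lambda>1$ be close to $1$. Replacing $x_1^0$ by $\lambda x_1^0$ gives $t_1$ a negative imaginary part. For $0\leq s\leq s_0$ we have
$$
 |\lambda z_1+s(z_1-z_2)|\geq\lambda>1\geq|z_2+s(z_1-z_2)|.
$$
So the whole path $(x_1-sc,x_2-sc)$ stays in $\mathcal T$ for all pairs near $(\lambda x_1^0,x_2^0)$. At these pairs $f_{s_0}=f_0=e^{-i\Delta_1t_1-i\Delta_2t_2}W_\rho$. By the identity theorem, $e^{i\Delta_1t_1+i\Delta_2t_2}f_{s_0}$ is the required extension.
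\end{proof}

\subsection{Singularities on the light cone}

We return to the Gibbs state. One might expect the singularity to be washed out after the light ray has circled the sphere many times. As an analytic singularity it persists.

\begin{theorem}\label{oncone}
Let $\phi_2=\phi$ be a component of a primary operator, and let $\phi_1=\phi^*$. If $h^+>0$, then $W$ does not extend holomorphically to a neighborhood of any real point with $u^+\in2\pi\Z$. The same holds with $+$ replaced by $-$.
\end{theorem}

In particular, for a scalar primary with $\Delta>0$ the real singular set is exactly the light cone. For $d\geq3$ the same is true of the matrix of two-point functions of any primary with $\Delta>0$, since it has components with $s\geq0$ and with $s\leq0$.

\begin{proof}
For $u^\pm=-i\sigma^\pm$ with $0<\sigma^\pm<\beta$, the trace defining $W$ is a sum of non-negative terms. We keep only the term of the vacuum. From $\phi\Omega=e^{P^++P^-}\psi$ and $\|P^k\psi\|^2=k!\,(2h)_k\|\psi\|^2$, where $(\cdot)_k$ is the rising factorial, we obtain
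\begin{equation}\label{lower}
 W(-i\sigma^+,-i\sigma^-)\geq Z(\beta)^{-1}\|\psi\|^2\prod_\pm\big(2\sinh(\sigma^\pm/2)\big)^{-2h^\pm}.
\end{equation}

The substitution $(u^+,u^-)\mapsto(u^++2\pi,u^--2\pi)$ is a full rotation and multiplies $W$ by a phase. It therefore suffices to exclude an extension near a real point $(0,v_0)$. Suppose that one exists. We use Hartogs' argument to move it to imaginary $v$. Put $r=\beta/3$ and $v_*=-i\beta/2$, and expand
$$
 W(u,v)=\sum_{k\geq0}c_k(v)(u+ir)^k,\qquad v\in\Pi.
$$
The closed disc $|u+ir|\leq r$ lies in $\Pi\cup\{0\}$. So there are $r_1>r$ and a small closed disc $Q_1\subset\Pi$ near $v_0$ on which $|c_k|\leq Cr_1^{-k}$. Let $Q\subset\Pi$ be a closed rectangle containing $Q_1$ and $v_*$ in its interior. For every $r_2<r$ we have $|c_k|\leq C(r_2)r_2^{-k}$ on $Q$. The two-constants theorem gives an $\alpha\in(0,1)$, independent of $k$ and $r_2$, such that
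$$
 |c_k(v_*)|\leq C'(r_2)\,\big(r_1^\alpha r_2^{1-\alpha}\big)^{-k}.
$$
For $r_2$ close to $r$ we have $r_1^\alpha r_2^{1-\alpha}>r$. Then $W(u,v_*)$ stays bounded as $u\to0$, which contradicts \eqref{lower}.
\end{proof}

\section{Theories with many degrees of freedom}\label{secN}

The domain in Theorem \ref{cutplane} is the same for all theories. Singularities can nevertheless form in a limit of theories, because the correlator is controlled by traces at a higher temperature. Near real time the necessary increase in temperature is only of second order.

We need one classical result. Let $G$ be the automorphism group of the unit disc. Let $\Gamma$ be the semigroup of M\"obius maps that send the closed disc into the open disc. Each triple \eqref{sl2} integrates to a unitary representation of the universal cover $\tilde G$ by Nelson's theorem \cite{Nelson}, since its Laplacian is diagonalizable on $D$. By the theorem of L\"uscher--Mack and Olshanski (\cite{LM,Ol}, \cite[Ch.~XI]{Neeb}), a unitary representation of $\tilde G$ with $L\geq0$ extends to a holomorphic representation $S$ of $\tilde\Gamma$ by contractions, compatible with left and right multiplication by $\tilde G$.

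Here $P,L,K$ correspond to the vector fields $\partial_\zeta,\zeta\partial_\zeta,\zeta^2\partial_\zeta$. Thus $e^{bP}e^{\omega L}$ represents the map $\zeta\mapsto b+w\zeta$. We write $S(\gamma)$ for the product over both signs. It is smoothing, locally uniformly in $\gamma$, because a small dilation can be factored out of $\gamma$ on either side.

\begin{theorem}\label{resolution}
Let $\phi_1,\phi_2$ be components of primary operators, and let $\beta,\kappa>0$. There are constants $C,\tau_0>0$, depending only on $\beta$, $\kappa$ and the weights $h_j^\pm$, with the following property. If $0<\tau<\tau_0$, $|\Im u^\pm|\leq\tau$ and $\operatorname{dist}(\Re u^\pm,2\pi\Z)\geq\kappa$, then
$$
 |W(u^+,u^-)|\leq C\,\frac{Z(\beta')}{Z(\beta)}\,\Big(G_{\phi_1^*}(\beta',\tau)\,G_{\phi_2}(\beta',\tau)\Big)^{1/2},\qquad \beta'=\beta-C\tau^2.
$$
\end{theorem}

\begin{proof}
{\sl Step 1.} Put $\tau_1=\tau+C_1\tau^2$, where $C_1$ will be chosen below and $\tau_0$ is so small that $\tau_1\leq2\tau$. In \eqref{param} take $a=s(z-1)$ with $s$ real. At $s=0$ we have $\log|w|=\Im u$ and $\partial_s\log|w|=2\Re\cos u-2$. The last quantity is negative and bounded away from zero. So for some $s=O(\tau)$ we have $|w|=e^{-\tau_1}$. For small $\tau$ the pair $(u,a)$ lies in $\mathcal U$, and $b=O(\tau)$. By \eqref{formula} it suffices to estimate
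$$
 F=\Tr\big(S(\gamma)\phi_1S(\gamma')\phi_2\big),\qquad \gamma(\zeta)=b+p\zeta,\quad \gamma'(\zeta)=w\zeta,\quad p=q/w.
$$
Maps are lifted to the covers as needed. Changing a lift only multiplies its representative by a unitary function of $L^\pm$.

{\sl Step 2.} Let $g_1\in G$ fix $1$ and send $0$ to the hyperbolic center of the disc $\{|\zeta-b|<|p|\}$. Then $g_1^{-1}\gamma$ maps the unit disc onto a disc centered at $0$. Hence
$$
 \gamma=g_1\gamma_0g_2,\qquad \gamma_0(\zeta)=p_0\zeta,
$$
where $p_0=g_1^{-1}\gamma(1)$ and $g_2\in G$ also fixes $1$. Both $g_j$ are within $O(\tau)$ of the identity. Invariance of the inversive distance of two circles gives
$$
 |p_0|+|p_0|^{-1}=|p|+|p|^{-1}-|b|^2/|p|.
$$
Therefore $|p_0|=|p|e^{O(\tau^2)}\leq e^{-(\beta'-\tau)}$, if $C$ is large compared with $C_1$.

{\sl Step 3.} We can write $g_j=\exp X_j$, where $X_j$ is a combination of $L-P$ and $L-K$ with coefficients $O(\tau)$. By \eqref{stab} and \eqref{stab2}, $[X_j,\phi_k]$ is a multiple of $\phi_k$ with coefficient $O(\tau)$. Differentiating the trace along the one-parameter groups $\exp(sX_j)$, we can therefore move $g_2$ past $\phi_1$ and $g_1$ past $\phi_2$. This gives
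$$
 F=e^{O(\tau)}\Tr\big(S(\gamma_0)\,\phi_1\,S(g_2\gamma'g_1)\,\phi_2\big).
$$

{\sl Step 4.} Let $m(\zeta)=e^{-\tau/2}\zeta$. Since $g_j$ preserves the unit circle, $\log|g_j(\zeta)|=(1+O(\tau))\log|\zeta|$ near that circle. Thus $\gamma''=m^{-1}g_2\gamma'g_1m^{-1}$ maps the closed unit disc into the disc of radius $\exp(-C_1\tau^2+O(\tau^2))$, where the implied constant is independent of $C_1$. Choose $C_1$ so large that $\gamma''\in\Gamma$. Then
$$
 S(g_2\gamma'g_1)=e^{-\tau H/2}S(\gamma'')e^{-\tau H/2},\qquad \|S(\gamma'')\|\leq1.
$$
By Step 2 and $L^\pm\geq0$, we also have $S(\gamma_0)=e^{-(\beta'-\tau)H/2}\,T\,e^{-(\beta'-\tau)H/2}$ with $\|T\|\leq1$. The Cauchy--Schwarz inequality now yields
$$
 |F|\leq e^{O(\tau)}\big\|e^{-(\beta'-\tau)H/2}\phi_1e^{-\tau H/2}\big\|_2\,\big\|e^{-\tau H/2}\phi_2e^{-(\beta'-\tau)H/2}\big\|_2.
$$
This is the asserted estimate.
\end{proof}

\begin{rem}
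Let $E$ be the mean energy at inverse temperature $\beta/2$. By convexity of $\log Z$, we have $Z(\beta')/Z(\beta)\leq e^{C\tau^2E}$ for small $\tau$. Consider a family of theories with $E=O(N^2)$, in which the Euclidean correlators are $O(\tau^{-2\Delta})$ uniformly near the given temperature. Taking $\tau=1/N$ shows that, at a fixed distance from the light cone, $W$ is $O(N^{2\Delta})$ within $1/N$ of real time. By Cauchy's estimates its derivatives of order $k$ at real points are $O(N^{2\Delta+k})$. These bounds are uniform in $t$.
\end{rem}

\appendix

\section{Estimates for the generators}\label{app}

\begin{proof}[Proof of Lemma \ref{bounds}]
If $\psi\in D$ and $L\psi=\ell\psi$, then \eqref{sl2} gives
\begin{equation}\label{norms}
 \|P\psi\|^2=\|K\psi\|^2+2\ell\|\psi\|^2.
\end{equation}
Suppose that $\ell<0$ and that $\psi\neq0$ is also an eigenvector of $H$. Then $K\psi\neq0$, and both of its eigenvalues are lower by one. Repeating this contradicts $H\geq0$. Hence $L\geq0$.

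Let $\nu(\ell)$ be the norm of $P$ on the eigenspace $L=\ell$, with $\nu(\ell)=0$ for $\ell<0$. By \eqref{norms}, $\nu(\ell)^2\leq\nu(\ell-1)^2+2\ell$ for $\ell\geq0$. Induction gives $\nu(\ell)\leq\ell+1$. Since $P$ and $K$ change the energy by one, (1) follows.

Let $w=e^\omega$ with $|w|<1$, and put $r=1-|w|$. The operator $P^k$ maps distinct eigenspaces of $L$ to orthogonal subspaces. The binomial series gives $(\ell+1)_k\,r^k/k!\leq(1-r)^{-\ell-1}$. Therefore
$$
 \Big\|\frac{b^k}{k!}P^ke^{\omega L}\Big\|\leq\sup_{\ell\geq0}\frac{(\ell+1)_k}{k!}|b|^k|w|^\ell\leq\frac1{|w|}\Big(\frac{|b|}{1-|w|}\Big)^k.
$$
So the series for $e^{bP}e^{\omega L}$ converges in operator norm, locally uniformly for $|b|+|w|<1$, and its sum is holomorphic there. Finally,
$$
 e^{\sigma L}\,e^{bP}e^{\omega L}\,e^{\sigma'L}=e^{e^\sigma bP}e^{(\omega+\sigma+\sigma')L},\qquad H=L^++L^-.
$$
Taking $\sigma=\sigma'=\epsilon$ small proves (2). Taking $\omega=0$, $\sigma=s'$ and $\sigma'=-s$ proves (3).
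\end{proof}

\end{document}
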